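\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathbb{G}}
\newcommand\K{\mathbb{K}}
\newcommand\cY{\mathcal{Y}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\seq}{\subseteq}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
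\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\begin{document}
\title[Generic homomorphisms]{Generic homomorphisms between algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study algebraically closed fields with an abstract homomorphism between two algebraic groups, at least one of which is commutative. We determine exactly when there is a model companion, and we prove that the existentially closed models are always NSOP$_1$. Whenever the companion exists, forking satisfies existence and has an explicit description, and imaginaries are eliminated. For the theory ACFH of a generic multiplicative endomorphism, this removes the hypothesis from a theorem of d'Elb\'ee. We also compute the ring of definable multiplicative endomorphisms of a model of ACFH, which is always larger than conjectured.
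\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ and $H$ be algebraic groups over a perfect field $k$. Let $T_{G,H}$ be the theory of algebraically closed fields $K\supseteq k$ with a group homomorphism $\theta:G(K)\to H(K)$, which need not be algebraic. For $G=H=\G_m$, d'Elb\'ee \cite[Theorem A]{dE25} proved that there is a model companion, called ACFH, which is NSOP$_1$ and not simple. For $G=\G_a$ and $H=\G_m$ in characteristic $0$, Haykazyan and Kirby \cite{HK21} proved that the existentially closed (e.c.) models do not form an elementary class, but are NSOP$_1$ in the sense of positive logic. The introduction of \cite{dE25} asks, for general affine groups, whether the class of e.c.\ models is elementary and whether it is NSOP$_1$. We answer both questions as soon as one of the groups is commutative. The groups need not be affine or connected.

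\begin{alphatheorem}\label{A}
Assume that $G$ or $H$ is commutative. Then $T_{G,H}$ has a model companion if and only if $k$ has positive characteristic, or $H$ is finite, or the identity component of $G/[G,G]$ is semiabelian. Whether or not the companion exists, the class of e.c.\ models is NSOP$_1$.
\end{alphatheorem}

\subsection*{Axioms}
Theorem \ref{A} confirms the predictions of \cite{dE25}, where a companion is expected if $H$ is divisible and abelian and $G$ is $\G_m$, or $\G_a$ in positive characteristic, or an abelian variety without complex multiplication in characteristic $0$. The restrictions on $H$ and on complex multiplication turn out to be unnecessary. The latter also appears in the study of generic subgroups of abelian varieties \cite{dE21C}. Our axioms use positive primitive formulas in place of the systems of minimal equations of \cite{dE25}. They are first-order because of the rigidity of semiabelian varieties. The negative part follows the argument used for $\G_a$ in \cite{HK21,dE21A}.

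The closest later work is that of Chini, who constructs model companions for an endomorphism of a definable vector space \cite{Chi25} and shows that the construction preserves NATP \cite{Chi26b}. His setting includes $G=H=\G_a$ in positive characteristic.

\subsection*{Existence and imaginaries}
Forking satisfies \emph{existence} if no type forks over its own set of parameters. This can fail in NSOP$_1$ theories \cite{Mut24}, and it is the assumption under which Kim-independence is developed over arbitrary sets in \cite{DKR22}. Existence for ACFH is left open in \cite{dE25}, whose Theorem B derives elimination of imaginaries from it. We prove both properties outright.

\begin{alphatheorem}\label{B}
Assume that $G$ or $H$ is commutative and that $T_{G,H}$ has a model companion. The following hold in every completion of the companion, and in particular in every completion of ACFH.
\begin{enumerate}
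\item Forking satisfies existence.
\item Imaginaries are eliminated.
\item The type $\tp(A/BC)$ does not fork over $C$ if and only if, for all $D=\acl(D)$ with $C\seq D\seq\acl(BC)$, the fields $\acl(AD)$ and $\acl(BC)$ are algebraically independent over $D$.
\item The theory is simple if and only if $\theta$ has finite image.
\end{enumerate}
\end{alphatheorem}

Item (3) answers the question that ends Section 4 of \cite{dE25}. It is modelled on the descriptions of forking for generic structures \cite{KrR18} and for generic subgroups \cite{dE21B}, which also rely on free amalgams. In our setting, a free amalgam comes from a generic point of a pro-algebraic group of homomorphisms. We show that forking and dividing agree for types over algebraically closed sets. Adapting an example of Conant and Kruckman \cite{CK24}, we also show that they differ for some complete types in ACFH.

\subsection*{Definable endomorphisms}
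It is conjectured in \cite{dE25} that in a model of ACFH every definable endomorphism of $K^\times$ belongs to $\Z[\theta]$. The conjecture fails in every model because of the roots of unity, and they are the only obstruction. In characteristic $p\geq0$, their endomorphism ring is $\Lambda=\prod_{\ell\neq p}\Z_\ell$.

\begin{alphatheorem}\label{C}
Let $(K,\theta)$ be a model of ACFH, and let $\alpha\in\Lambda$ be the restriction of $\theta$ to the roots of unity. The ring of endomorphisms of $K^\times$ definable with parameters is isomorphic, by $R\mapsto R(\theta)$, to
\[R_\alpha=\{R\in\Q[X]\mid R(\alpha)\in\Lambda\}\supsetneq\Z[X].\]
For every nonconstant $R\in R_\alpha$, the structure $(K,R(\theta))$ is a model of ACFH.
\end{alphatheorem}

Rings of this kind occur in commutative algebra, see \cite{GS13}. The last assertion answers \cite[Question 5.16]{dE25}. Chini \cite{Chi26a} proved its analogue for vector spaces and suggested that it should hold in ACFH. He also determined the definable endomorphisms when the vector space has no further structure.

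\subsection*{What remains open}
We prove nothing about the case where both $G$ and $H$ are non-commutative. It has a different nature, since abstract endomorphisms of simple algebraic groups encode endomorphisms of the field.

\section*{Preliminaries and notations}

We fix a perfect field $k$ of characteristic $p\geq0$ and a sufficiently large algebraically closed field $\Omega\supseteq k$. From now on, a \emph{field} is a small algebraically closed subfield of $\Omega$ containing $k$. We write $\ol X$ for the least field containing $X$, and $\ind$ for algebraic independence.

An algebraic group is identified with its group of $\Omega$-points, presented as a definable subset of a power of $\Omega$. The language of $T_{G,H}$ is that of rings, with constants for $k$ and function symbols for the coordinates of $\theta$, which are set to $0$ outside $G$. The theory is inductive. Until Section \ref{sec:nc}, both $G$ and $H$ are commutative and written additively, and $T=T_{G,H}$.

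\begin{fact}[{\cite{Mar02}}]\label{f:acf}
Let $E,B_1,B_2$ be subfields of a field $M$.
\begin{enumerate}
\item If $X\ind_{B_1}M$ and $X\ind_{B_2}M$, then $X\ind_{B_1\cap B_2}M$.
\item If $X\ind_EM$, then the field type of $X$ over $M$ is finitely satisfiable in $E$ and is determined by its restriction to $E$.
\end{enumerate}
\end{fact}

We use the following standard facts, see \cite{Bor91,Bri17}, and \cite[9.7.7]{EGA} for (4).

\begin{fact}\label{f:groups}
Let $\Gamma$ be a commutative algebraic group over $k$.
\begin{enumerate}
\item For some $N\geq1$ the subgroup $\Gamma_\dv=N\Gamma$ is divisible. It is connected and has finite $m$-torsion for all $m$. If $p=0$ then $\Gamma_\dv=\Gamma^0$. If $p>0$ then $\Gamma_\dv$ is semiabelian.
\item The group $\Gamma^0$ is semiabelian if and only if it has no subgroup $\G_a$. In that case, every connected closed subgroup of $\Gamma$ is divisible and has dense torsion, and so is defined over $\ol k$.
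\item An irreducible constructible set $W$ with $0\in W\seq\Gamma$ generates a connected closed subgroup, equal to the sum of $2\dim\Gamma$ copies of $W-W$.
\item In a definable family of constructible subsets of a variety, irreducibility is a definable condition on the parameter.
\end{enumerate}
\end{fact}

A \emph{pp formula} is an existentially quantified system of equations in the language of abelian groups. Such formulas are preserved by homomorphisms and commute with direct sums. A subgroup $P$ of an abelian group $M$ is \emph{pure} if $P\cap nM=nP$ for all $n$. For a pp formula $\phi(x_1,\dots,x_n)$, the set $\phi(\Gamma)$ is a closed subgroup of $\Gamma^n$ defined over $k$, and its $K$-points form $\phi(\Gamma(K))$. So $\Gamma(K)$ has the descending chain condition on pp-definable subgroups. It is therefore pure-injective, which means the following \cite[Chapters 2 and 3]{Pre88}.

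\begin{fact}\label{f:pi}
Let $K$ be a field or $\Omega$, and let $M$ be an abelian group. Every partial map $M\to\Gamma(K)$ preserving pp formulas extends to a homomorphism $M\to\Gamma(K)$. In particular, this holds for every homomorphism defined on a pure subgroup of $M$.
\end{fact}

We often \emph{glue} homomorphisms: if two of them agree on the intersection of their domains, they have a unique common extension to the sum.

\section{Amalgamation}

\subsection{Sums of groups of points}
The next lemma is used both for the independence theorem and for forking.

\begin{lemma}\label{l:key}
Let $B_1,B_2\seq M$ be fields with intersection $E$, and let $C\supseteq E$ be a field with $C\ind_EM$. Let $F_1\supseteq B_1C$ and $F_2\supseteq B_2C$ be fields such that $F_2\ind_{B_2}M$ and $F_1\ind_{B_1C}F_2M$. Then for every commutative algebraic group $\Gamma$ over $k$,
\[\Gamma(F_1)\cap\bigl(\Gamma(F_2)+\Gamma(M)\bigr)=\Gamma(C)+\Gamma(B_1).\]
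\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $x=y+m$ with $x\in\Gamma(F_1)$, $y\in\Gamma(F_2)$ and $m\in\Gamma(M)$. The coordinates of $x$ lie in $F_1\cap\ol{F_2M}=\ol{B_1C}$. Those of $y=x-m$ then lie in $F_2\cap\ol{CM}=\ol{B_2C}$.

Let $\sigma$ be an automorphism of $\Omega$ over $M$ such that $C'=\sigma(C)$ satisfies $C'\ind_ECM$. The point
\[w=x-\sigma(x)=y-\sigma(y)\]
is algebraic over $B_1CC'$ and over $B_2CC'$. As $CC'\ind_EM$, the tuple $CC'w$ is independent from $M$ over $B_1$ and over $B_2$, hence over $E$. Since $w$ is algebraic over $CC'M$, it is algebraic over $CC'$.

So $x=w+\sigma(x)$ is the sum of a point algebraic over $CC'$ and a point algebraic over $B_1C'$. This is expressed by a formula over $\ol{CM}$ about a finite tuple $c'$ from $C'$. The formula says that the coordinates of the two summands are roots of specified nonzero polynomials, with coefficients in $C[c']$ and $B_1[c']$ respectively. By Fact \ref{f:acf}(2) it holds of a tuple from $E$. Hence $x\in\Gamma(C)+\Gamma(B_1)$.
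\end{proof}

\begin{lemma}\label{l:pure}\mbox{}
\begin{enumerate}
\item For any fields $K_1,K_2$, the subgroup $G(K_1)+G(K_2)$ is pure in $G$.
\item In the situation of Lemma \ref{l:key}, $G(F_1)+G(F_2)+G(M)$ is pure in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n\geq1$ and let $\Gamma=G/nG$. For every field $K$, the map $G(K)\to\Gamma(K)$ is onto with kernel $nG(K)$.

(1) Let $x_i\in G(K_i)$ with $x_1+x_2\in nG$. The image of $x_1$ lies in $\Gamma(K_1\cap K_2)$, so it is the image of some $e\in G(K_1\cap K_2)$. Then $x_1-e\in nG(K_1)$ and $x_2+e\in nG(K_2)$.

(2) Let $x+y+m\in nG$, with summands in the three groups. Lemma \ref{l:key} for $\Gamma$ gives $c\in G(C)$ and $b\in G(B_1)$ with $x-c-b\in nG(F_1)$. The remainder $(y+c)+(m+b)$ lies in $nG$, hence in $n(G(F_2)+G(M))$ by (1).
\end{proof}

\begin{proposition}\label{p:ap}
Let $(K_1,\theta_1)$ and $(K_2,\theta_2)$ be models of $T$ which agree on $G(K_1\cap K_2)$. Every field $L\supseteq K_1K_2$ carries a model of $T$ extending both.
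\end{proposition}

\begin{proof}
Glue $\theta_1$ and $\theta_2$, and apply Lemma \ref{l:pure}(1) and Fact \ref{f:pi}.
\end{proof}

\subsection{The independence theorem}
A subset of a model of $T$ is \emph{closed} if it is a submodel, and $\cl(X)$ is the least closed set containing $X$. By Proposition \ref{p:ap}, $T$ has the amalgamation property. So every model lies in a large e.c.\ model $(\K,\theta)$ with two properties:
\begin{itemize}
\item isomorphisms between small closed subsets extend to automorphisms of $\K$;
\item every small model of $T$ extending a closed set $A\seq\K$ embeds in $\K$ over $A$.
\end{itemize}
We work with small subsets of $\K$, and $\equiv_E$ denotes conjugacy under automorphisms over $E$. If $T$ has a model companion $T^*$, then $T^*$ is its model completion, and we take for $\K$ a monster model of a completion of $T^*$.

As in \cite{dE25}, we put
\[A\ind^\theta_CB\iff\cl(AC)\ind_{\cl(C)}\cl(BC).\]
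This relation is invariant, symmetric and monotone. By Proposition \ref{p:ap}, for all $A,B,C$ there is $A'\equiv_CA$ with $A'\ind^\theta_CB$. In particular, elements outside $\cl(C)$ have infinitely many conjugates over $C$, so $\acl=\cl$ in $T^*$.

For ACFH, the following strong form of the independence theorem is noted in \cite[Section 4.2]{dE25}.

\begin{theorem}\label{t:it}
Let $B_1,B_2$ be closed sets with intersection $E$. Assume that $c_1\equiv_Ec_2$ and $c_i\ind^\theta_EB_i$ for $i=1,2$. Then there is $c\ind^\theta_EB_1B_2$ such that $c\equiv_{B_i}c_i$ for $i=1,2$.
\end{theorem}

\begin{proof}
We may assume that $c_i$ enumerates $\cl(Ec_i)$. Let $M=\cl(B_1B_2)$. Choose a field embedding of $\cl(c_2B_2)$ over $B_2$ whose image $F_2$ satisfies $F_2\ind_{B_2}M$. Let $c$ be the image of $c_2$, and $C$ the field it enumerates. Then $C\ind_EM$. By Fact \ref{f:acf}(2), $c$ and $c_1$ have the same field type over $B_1$. So there is a field embedding of $\cl(c_1B_1)$ over $B_1$ which sends $c_1$ to $c$ and whose image $F_1$ satisfies $F_1\ind_{B_1C}F_2M$.

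Transport $\theta$ to maps $\theta_i$ on $G(F_i)$. The maps $\theta_2$ and $\theta{\upharpoonright}G(M)$ agree on $G(B_2)$, so they glue. The result agrees with $\theta_1$ on $G(C)+G(B_1)$, so by Lemma \ref{l:key} it glues with $\theta_1$. By Lemma \ref{l:pure}(2) and Fact \ref{f:pi}, we obtain a model of $T$ on $\ol{F_1F_2M}$. Embed it in $\K$ over $M$. The image of $c$ is as required.
\end{proof}

\section{Existentially closed models}

\subsection{Geometric characterisation}
Let $(K,\theta)\models T$, and let $\pi_1,\pi_2$ be the projections of $G^n\times H^n$ onto its two factors.

\begin{definition}
An irreducible constructible set $V\seq G^n\times H^n$ over $K$ is \emph{admissible} if, for every pp formula $\phi(x_1,\dots,x_n)$ and every $a_0\in G(K)^n$,
\[\pi_1(V)\seq a_0+\phi(G)\implies\pi_2(V)\seq\theta(a_0)+\phi(H).\]
\end{definition}

It is enough to check this for one point $a_0\in\pi_1(V)(K)$. Indeed, if $a_0-a_1\in\phi(G)$, then $\theta(a_0)-\theta(a_1)\in\phi(H)$.

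\begin{theorem}\label{t:ec}
A model $(K,\theta)$ of $T$ is e.c.\ if and only if every admissible set contains a point $(a,\theta(a))$ with $a\in G(K)^n$.
\end{theorem}

\begin{proof}
\begin{claim}
Let $V$ be irreducible and constructible over $K$, with generic point $(a,b)$ in a field $L\supseteq K$. Then $V$ is admissible if and only if $\theta$ extends to a homomorphism $G(L)\to H(L)$ sending $a$ to $b$.
\end{claim}

\begin{proof}[Proof of the claim]
The cosets in the definition are closed and defined over $K$. So admissibility says that $a-a_0\in\phi(G)$ implies $b-\theta(a_0)\in\phi(H)$. This holds if the extension exists.

Conversely, assume that $V$ is admissible and that $G(L)\models\psi(a,c)$, where $\psi$ is pp and $c$ is in $G(K)$. As $K\preceq L$, there is $a_0$ with $G(K)\models\psi(a_0,c)$. Then $\psi(a-a_0,0)$ holds in $G$, so $\psi(b-\theta(a_0),0)$ holds in $H$. Adding $\psi(\theta(a_0),\theta(c))$ gives $\psi(b,\theta(c))$. Fact \ref{f:pi} now provides the extension.
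\end{proof}

By the claim, an e.c.\ model satisfies the condition. For the converse, introduce variables for the arguments of $\theta$ and use quantifier elimination in ACF. This puts every existential sentence over $K$ in the form $\exists x\,(x,\theta(x))\in X$, with $X\seq G^n\times H^n$ constructible over $K$. Let $(a,b)$ be such a point of $X$ in an extension of $(K,\theta)$. The intersection of $X$ with the locus of $(a,b)$ over $K$ is admissible by the claim. So the sentence holds in $K$.
\end{proof}

\subsection{The characterisation is first-order}

\begin{lemma}\label{l:finite}
Assume that $G_\dv$ is semiabelian. Let $(W_t)_t$ be a $k$-definable family of irreducible constructible subsets of $G^n$ containing $0$, and let $m\geq1$. There is a finite set $\Phi$ of pp formulas with the following property. For every $t$ there is $\phi\in\Phi$ such that $W_t\seq\phi(G)$, and such that $\phi(Y)\seq\psi(Y)$ for all pp formulas $\psi$ with $W_t\seq\psi(G)$ and all abelian groups $Y$ with $mY$ divisible.
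\end{lemma}

\begin{proof}
Let $\Sigma_t$ be the set of pp formulas $\phi$ with $W_t\seq\phi(G)$. We first show that $\Sigma_t$ takes finitely many values.

Let $D=G_\dv=NG$. As an abstract group, $G=D\oplus U$ with $NU=0$. Let $S_t$ be the group generated by $W_t$, and let $S_t'\seq D^n$ and $S_t''\seq U^n$ be its projections. Then $\phi\in\Sigma_t$ if and only if $S_t'\seq\phi(D)$ and $S_t''\seq\phi(U)$.

The group $U$ is a direct sum of cyclic groups of order dividing $N$, so there are only finitely many subgroups $\phi(U)$. By Fact \ref{f:groups}(3), the groups $NS_t$ form a definable family of connected closed subgroups of $D^n$. Each is defined over $\ol k$, so by compactness there are finitely many of them. Now $NS_t'=NS_t$, and this group is divisible. Hence
\[NS_t\seq S_t'\seq NS_t+D[N]^n.\]
As $D[N]$ is finite, there are finitely many groups $S_t'$. So there are finitely many sets $\Sigma_t$.

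The algebraic group $Y_0=\mathbb C^\times\oplus\bigoplus_{j\mid m}\Z/j\Z$ has the descending chain condition on pp-definable subgroups. As $\Sigma_t$ is closed under conjunction, it contains a formula $\phi$ for which $\phi(Y_0)$ is least. Let $\Phi$ consist of one such formula for each value of $\Sigma_t$. Every $Y$ with $mY$ divisible is a direct sum of copies of $\Q$, of Pr\"ufer groups and of groups $\Z/j\Z$ with $j\mid m$. All of these are direct summands of $Y_0$. So $\phi(Y_0)\seq\psi(Y_0)$ implies $\phi(Y)\seq\psi(Y)$.
\end{proof}

\begin{theorem}\label{t:mc}
If $p>0$, or $H$ is finite, or $G^0$ is semiabelian, then $T$ has a model companion.
\end{theorem}

\begin{proof}
If $p=0$ and $H$ is finite, then $\theta$ factors through $G/G^0$. It is then definable in the field with parameters from any submodel, so $T$ is model complete.

In the other cases $G_\dv$ is semiabelian. Choose $m$ with $mH$ divisible. Let $(V_t)_t$ be a $k$-definable family of constructible subsets of $G^n\times H^n$. By Fact \ref{f:groups}(4), we may restrict to those $t$ for which $V_t$ is irreducible. Apply Lemma \ref{l:finite} to the family of sets $\pi_1(V_t)-a_0$, where $a_0\in\pi_1(V_t)$. Then $V_t$ is admissible if and only if, for some $a_0\in\pi_1(V_t)(K)$, the defining implication holds for each of the finitely many $\phi\in\Phi$. This is a first-order condition on $t$. So Theorem \ref{t:ec} axiomatises the e.c.\ models.
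\end{proof}

\begin{proposition}\label{p:nomc}
Assume that $p=0$, that $H$ is infinite and that $G^0$ is not semiabelian. Then every e.c.\ model of $T$ has an elementary extension which is not e.c.
\end{proposition}

\begin{proof}
Identify $\G_a$ with a subgroup of $G$ over $\ol k$, and consider the definable set
\[I=\{\lambda\mid\forall x\in\G_a\ (\theta(x)=0\to\theta(\lambda x)=0)\}.\]
It contains $\Z$. Let $(K,\theta)$ be e.c.\ and $\lambda\in K\setminus\Q$. Take $x$ transcendental over $K$ and put $L=\ol{Kx}$. The points $x,\lambda x$ are $\Z$-linearly independent modulo $G(K)$. As $H^0(L)$ is divisible and nontrivial, there is a homomorphism $\chi:G(L)/G(K)\to H^0(L)$ with any prescribed values at these two points. The points $x,\lambda x$ lie in a divisible subgroup, so any extension of $\theta$ to $G(L)$ sends them into $H^0(L)$. Adding a suitable $\chi$ gives an extension with $\theta(x)=0$ and $\theta(\lambda x)\neq0$. Hence $\lambda\notin I$.

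So $I$ is countably infinite in every e.c.\ model. It is uncountable in a suitable elementary extension.
\end{proof}

\section{NSOP$_1$ and imaginaries}

\subsection{NSOP$_1$}
We say that the class of e.c.\ models is NSOP$_1$ if, for every e.c.\ model $K$, no existential formula has SOP$_1$ with respect to $T\cup\Diag(K)$, in the sense of \cite[Section 6]{HK21}. If there is a model companion, this means that its completions are NSOP$_1$. The following criterion is \cite[Theorem 6.4]{HK21}. Its first-order form is due to Chernikov and Ramsey \cite{CR16}.

\begin{fact}\label{f:hk}
An inductive theory with the joint embedding property is NSOP$_1$ if its monster model has an invariant relation $\ind^*$ satisfying the following over every small e.c.\ model $M$: symmetry, monotonicity, $a\ind^*_MM$, the independence theorem, and strong finite character. The last property says that if $a\ind^*_Mb$ fails, then $a$ satisfies an existential formula over $Mb$ such that $a'\ind^*_Mb$ fails for all its solutions $a'$.
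\end{fact}

\begin{theorem}\label{t:nsop}
The class of e.c.\ models of $T$ is NSOP$_1$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:it}, it remains to check strong finite character for $\ind^\theta$. Assume that $a\ind^\theta_Mb$ fails. There is a tuple $v$ from $\cl(Mb)$, algebraically independent over $M$, which is a zero of a nonzero polynomial $Q(u,V)$. Here $u$ is a tuple from $\cl(Ma)$ and $Q\in M[U,V]$.

The tuple $u$ is obtained from $Ma$ in finitely many steps, each applying $\theta$ or taking a root of a nonzero polynomial. So there is an existential formula $\beta(U,x)$ over $M$, true of $(u,a)$, such that for every $a'$ the solutions of $\beta(U,a')$ are finite in number and lie in $\cl(Ma')$. Choose $\gamma(V,b)$ for $v$ in the same way. By adding finitely many inequations over $M$, we may assume that all solutions of $\gamma(V,b)$ are algebraically independent over $M$. The required formula is
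\[\exists U\,\exists V\,\bigl(\beta(U,x)\wedge\gamma(V,b)\wedge Q(U,V)=0\wedge Q(U,\cdot)\text{ is a nonzero polynomial}\bigr).\qedhere\]
\end{proof}

\subsection{Elimination of imaginaries}
In this subsection and in Section \ref{sec:fork}, we assume that the model companion $T^*$ exists. A statement like the next one is derived from existence in \cite[Section 4.4]{dE25}. Taking Zariski closures avoids that hypothesis.

\begin{lemma}\label{l:im}
Let $e\in\K^\eq$ and $E=\acl^\eq(e)\cap\K$. For all real tuples $a,b$ there is $a'\equiv_{Ee}a$ with $a'\ind^\theta_Eb$.
\end{lemma}

\begin{proof}
Let $u$ be a finite tuple from $\cl(Ea)$, and let $Z$ be the Zariski closure of the set of realisations of $\tp(u/Ee)$. The set $Z$ is invariant under automorphisms over $Ee$. So its field of definition lies in $\dcl^\eq(Ee)\cap\K=E$. As $Z$ contains $u$ and is contained in the locus of $u$ over $E$, it equals this locus.

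Thus $\tp(u/Ee)$ is consistent with avoiding any finite number of proper subvarieties of the locus. By compactness, $\cl(Ea)$ has a conjugate over $Ee$ which is algebraically independent from $\cl(Eb)$ over $E$.
\end{proof}

\begin{theorem}\label{t:ei}
Every completion of $T^*$ eliminates imaginaries.
\end{theorem}

\begin{proof}
We conclude with the usual argument, as in \cite{CH99,dE25}. Let $e_1=f(a_1)$, where $f$ is $\emptyset$-definable and $a_1$ is real, and let $E=\acl^\eq(e_1)\cap\K$. Let $e_2=f(a_2)$ with $a_2\equiv_Ea_1$. Then also $E=\acl^\eq(e_2)\cap\K$.

By Lemma \ref{l:im}, we may assume that $a_2\ind^\theta_Ea_1$. The same lemma gives $c_i\equiv_{Ee_i}a_i$ with $c_i\ind^\theta_Ea_i$. By Theorem \ref{t:it}, there is $c$ with $c\equiv_{Ea_i}c_i$ for $i=1,2$. Since $f(c_i)=f(a_i)$, we get $e_1=f(c)=e_2$.

Hence $e_1\in\dcl^\eq(E)$, which proves weak elimination of imaginaries. Finite sets of tuples are coded in any field, so the theorem follows.
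\end{proof}

\section{Forking}\label{sec:fork}

\subsection{Free completions}
Let $L$ be a field, $P$ a pure subgroup of $G(L)$, and $f:P\to H(L)$ a homomorphism. Let $\Delta$ be the group of homomorphisms $G(L)\to H$ vanishing on $P$. For a finite tuple $x$ from $G(L)$, put $\Delta_x=\{\delta(x)\mid\delta\in\Delta\}$. By Fact \ref{f:pi}, $\Delta_x$ is the intersection of the groups $\phi(H)$, for the pp formulas $\phi$ true of $x$ in $G(L)/P$. So it is an algebraic group over $k$.

\begin{definition}
Choose an extension $g_0:G(L)\to H(L)$ of $f$. An extension $g:G(L)\to H$ of $f$ is \emph{generic} if, for every finite tuple $x$, the point $(g-g_0)(x)$ of $\Delta_x$ has transcendence degree $\dim\Delta_x$ over $L$.
\end{definition}

The choice of $g_0$ does not matter, since a change translates $(g-g_0)(x)$ by an $L$-point of $\Delta_x$. The projections $\Delta_{xy}\to\Delta_x$ are surjective homomorphisms, so they preserve generic points. Hence generic extensions exist, by compactness.

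\begin{definition}
Put $L_0=L$, and let $\theta_0$ be a generic extension of $f$. Inductively, let $L_{i+1}=\ol{L_i\,\theta_i(G(L_i))}$, and let $\theta_{i+1}$ be a generic extension of $\theta_i:G(L_i)\to H(L_{i+1})$ to $G(L_{i+1})$. The union of the $(L_i,\theta_i)$ is a model of $T$, which we call a \emph{free completion} of $(L,f)$.
\end{definition}

\begin{proposition}\label{p:free}
Let $F\seq L$ be a field such that $G(F)+P$ is pure in $G(L)$ and $f(G(F)\cap P)\seq H(F)$. Then $\cl(F)\ind_FL$ in every free completion of $(L,f)$.
\end{proposition}

\begin{proof}
By Fact \ref{f:pi} there is a retraction $r:H(L)\to H(F)$. The restriction of $r\circ g_0$ to $G(F)$ agrees with $f$ on $G(F)\cap P$. It therefore glues with $f$, and by purity the result extends to $G(L)$. So we may choose $g_0$ such that $g_0(G(F))\seq H(F)$. For a tuple $x$ from $G(F)$, the point $\theta_0(x)$ is then the sum of an $F$-point and a generic point over $L$ of a group defined over $k$. Hence
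\[\theta_0(G(F))\ind_FL.\]

Put $F_0=F$ and $F_{i+1}=\ol{F_i\,\theta_i(G(F_i))}$, so that $\cl(F)=\bigcup_iF_i$. We show by induction that $F_{i+1}\ind_{F_i}L_i$. The case $i=0$ has just been proved. If the statement holds for $i$, then $G(F_{i+1})\cap G(L_i)=G(F_i)$, and $\theta_i$ maps this group into $H(F_{i+1})$. Moreover $G(F_{i+1})+G(L_i)$ is pure by Lemma \ref{l:pure}(1). So the first paragraph applies to $F_{i+1}\seq L_{i+1}$ and $\theta_i$, and gives the statement for $i+1$. By transitivity, $F_i\ind_FL$ for all $i$.
\end{proof}

\begin{remark}\label{r:unique}
Assume that $G=H=\G_m$ and that $P$ is divisible and contains the roots of unity. Then $\Delta$ is a $\Q$-vector space, so each $\Delta_x$ is connected. Hence any two generic extensions of $f$ are conjugate over $L$. The same holds at each later step. It follows that every automorphism of $L$ over $k$ which preserves $P$ and commutes with $f$ extends to the free completion.
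\end{remark}

\subsection{Description of forking}

\begin{lemma}\label{l:seq}
Let $E\seq B$ be closed, and let $(B_i)_{i<\omega}$ be an $E$-indiscernible sequence of enumerated sets with $B_0=B$. Say that a tuple $a$ \emph{fits} the sequence if there is $a'$ with $a'B_i\equiv_EaB$ for all $i$.
\begin{enumerate}
\item If $a\ind^\theta_DB$, where $D=B_0\cap B_1$, then $a$ fits.
\item If the $B_i$ are algebraically independent over $E$ and $a$ fits, then $a\ind^\theta_EB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a coordinate of $B_n$ is algebraic over $B_{<n}$. Then that coordinate of every later $B_j$ satisfies the same algebraic formula, so it is constant along the sequence. Hence $D$ consists of the constant coordinates, and $\cl(B_{<n})\cap B_n=D$ for $n\geq1$. Choose $a_i$ with $a_iB_i\equiv_DaB$. By induction and Theorem \ref{t:it}, for every $n\geq1$ there is $c\ind^\theta_DB_{<n}$ with $c\equiv_{B_i}a_i$ for all $i<n$. Conclude by compactness.

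(2) By Ramsey's theorem and compactness, we may assume that the sequence is indiscernible over $Ea'$, hence over $\cl(Ea')$. Let $u$ be a finite tuple from $\cl(Ea')$. Its transcendence degree over $B_{<i}$ is eventually constant, so $u\ind_{B_{<i}}B_i$ for some $i\geq 1$. As $B_{<i}\ind_EB_i$, we get $u\ind_EB_i$. By indiscernibility, $u\ind_EB_0$. Thus $a'\ind^\theta_EB_0$.
\end{proof}

\begin{theorem}\label{t:fork}
The following are equivalent.
\begin{enumerate}
\item $\tp(A/BC)$ does not fork over $C$.
\item $\tp(A/\cl(BC))$ does not divide over $C$.
\item $A\ind^\theta_DB$ for all closed $D$ with $C\seq D\seq\cl(BC)$.
\end{enumerate}
In particular, forking satisfies existence.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) holds in every theory, by extension. For the rest we may assume that $B$ is closed and contains $C$.

(2)$\Rightarrow$(3). The type $\tp(A/B)$ does not divide over $D$. Take an infinite sequence of $D$-conjugates of $B$ which is algebraically independent over $D$. Extract a $D$-indiscernible sequence from it and apply Lemma \ref{l:seq}(2).

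(3)$\Rightarrow$(2). A $C$-indiscernible sequence is $\cl(C)$-indiscernible, so Lemma \ref{l:seq}(1) applies.

(3)$\Rightarrow$(1). Let $B'\supseteq B$ be closed. In view of (3)$\Rightarrow$(2), it is enough to find a conjugate of $A$ over $B$ which satisfies (3) with $B'$ in place of $B$. Let $A_B=\cl(AB)$. After moving $A$ over $B$, we may assume that $A_B\ind_BB'$. Put
\[L=\ol{A_BB'},\qquad P=G(A_B)+G(B'),\qquad f=\theta{\upharpoonright}P.\]
Embed a free completion of $(L,f)$ in $\K$ over $B'$, and replace $A$ and $L$ by their images. This does not change $\tp(A/B)$.

Let $D$ be closed with $C\seq D\seq B'$. Put $E=D\cap B$ and $A_E=\cl(AE)$. By (3) we have $A_E\ind_EB$. Since $A_E\seq A_B\ind_BB'$, it follows that $A_E\ind_EB'$. Let $F=\ol{A_ED}$, so that $F\ind_DB'$. Apply Lemmas \ref{l:key} and \ref{l:pure}(2) with
\[(B_1,B_2,M,C,F_1,F_2):=(D,B,B',A_E,F,A_B).\]
They show that $G(F)+P$ is pure and that
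\[G(F)\cap P=G(A_E)+G(D).\]
As $A_E$ and $D$ are closed, $f$ maps this group into $H(F)$. By Proposition \ref{p:free}, $\cl(F)\ind_FL$. Together with $F\ind_DB'$, this gives $\cl(AD)=\cl(F)\ind_DB'$, as required.

Finally, (3) is trivial when $B=C$, which proves existence.
\end{proof}

\begin{corollary}\label{c:kim}
Kim-independence coincides with $\ind^\theta$ over arbitrary sets.
\end{corollary}

\begin{proof}
By Theorems \ref{t:nsop} and \ref{t:fork}, the results of \cite{DKR22} apply. Thus Kim-independence satisfies extension, and it amounts to consistency of the type along a nonforking Morley sequence. By extension, we may assume that the right-hand side is a closed set $B$ containing the base $C$. By Theorem \ref{t:fork}, a Morley sequence in $\tp(B/C)$ is algebraically independent over $\cl(C)$. Now apply both parts of Lemma \ref{l:seq}.
\end{proof}

\subsection{Simplicity}

\begin{theorem}\label{t:simple}
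A completion of $T^*$ is simple if and only if $\theta$ has finite image.
\end{theorem}

\begin{proof}
Let $E=\cl(\emptyset)$. If the image is finite, it lies in $H(E)$, so $\cl(X)=\ol{EX}$ for all $X$. By Theorem \ref{t:fork}, nonforking is then algebraic independence over $E$. It is symmetric, so the theory is simple.

Assume that the image is infinite. Then one of the following holds:
\begin{enumerate}
\item[(a)] $G_\dv$ and $H_\dv$ are both nontrivial;
\item[(b)] for some prime $\ell$, both $G/\ell G$ and $H[\ell]$ are infinite.
\end{enumerate}
Indeed, if (a) fails, then $\theta$ factors through some $G/NG$. The $\ell$-primary part of this group has finite image as soon as $G/\ell G$ or $H[\ell]$ is finite.

Let $m>\dim G$. Choose closed sets $A\ind_ED$ containing tuples $(a_1,\dots,a_m)$ and $(d_1,\dots,d_m)$ respectively, each algebraically independent over $E$. Put $L=\ol{AD}$, $P=G(A)+G(D)$ and $z=\sum a_id_i$.

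\begin{claim}
Let $\Gamma$ be a commutative algebraic group over $k$ of dimension less than $m$. If $x\in\Gamma(L)$ and $z\in\ol{Ex}$, then $x\notin\Gamma(A)+\Gamma(D)$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise $z\in\ol{Ay}$ for some $y\in\Gamma(D)$. So the locus of $(a_1,\dots,a_m,z)$ over $D$ is defined over $\ol{Ey}$. This locus is the hyperplane $Z=\sum d_iX_i$. Hence all the $d_i$ lie in $\ol{Ey}$, whose transcendence degree over $E$ is less than $m$, a contradiction.
\end{proof}

In case (a), let $H'=H_\dv$ and choose $x\in G_\dv(L)$ interalgebraic with $z$ over $E$. The nonzero multiples of $x$ are also interalgebraic with $z$, so $x$ has infinite order modulo $P$. In case (b), let $H'=H[\ell]$ and choose $x\in G(L)$ whose image in $G/\ell G$ is interalgebraic with $z$ over $E$. Then $x\notin P+\ell G(L)$.

Take a closed set $B\supsetneq D$ with $B\ind_DL$, and take $h\in H'(B)\setminus H'(D)$. In both cases there is a homomorphism $\chi:G(L)\to H'(B)$ which vanishes on $P$ and sends $x$ to $h$. Let $g:G(L)\to H(L)$ extend $\theta{\upharpoonright}P$. The map $g+\chi$ glues with $\theta{\upharpoonright}G(B)$, and by Lemma \ref{l:pure}(1) it extends to a model of $T$ on $\ol{LB}$. Embed this model in $\K$ over $B$, keeping the same names.

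Now $A\ind^\theta_EB$. On the other hand, $h=\theta(x)-g(x)$ has its coordinates in $\cl(AD)\cap B$, and not all of them in $D$. So $\tp(A/B)$ forks over $E$, by Theorem \ref{t:fork}. By Corollary \ref{c:kim}, forking and Kim-forking differ, so the theory is not simple.
\end{proof}

\subsection{Forking and dividing in ACFH}
The closure cannot be omitted in Theorem \ref{t:fork}(2). We follow the example given in \cite[Section 3.2]{CK24} for a generic binary function, using $\theta(x+y)$ as that function.

\begin{proposition}
Over every model $E$ of ACFH, some complete type forks but does not divide.
\end{proposition}

\begin{proof}
We write the groups multiplicatively. Let $d_0,d_1$ be algebraically independent over $E$, and let $B\seq\K$ be a free completion of $(\ol{Ed_0d_1},\theta{\upharpoonright}E^\times)$. By Proposition \ref{p:free}, $d_1\notin\cl(Ed_0)$. By Remark \ref{r:unique}, there is an automorphism $\sigma$ of $\K$ over $E$ which preserves $B$ and exchanges $d_0$ and $d_1$. It fixes $b=(d_0+d_1,d_0d_1)$, and $B=\cl(Eb)$.

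Let $a$ be transcendental over $B$. Make $A=\ol{Ea}$ into a model of $T$ extending $E$, and put $L=\ol{AB}$. The element $a+d_0$ has infinite order modulo $A^\times B^\times$. Otherwise, applying an automorphism of $L$ over $A$ which extends $\sigma{\upharpoonright}B$ would show that a nontrivial power of $(a+d_0)/(a+d_1)$ lies in $B$. Choose a subgroup $W\cong\Q$ of $L^\times$ containing $a+d_0$, and let $P=A^\times B^\times W$. Define $f$ on $P$ so that it extends $\theta$ on $A$ and on $B$, maps $W$ into $\ol{Ed_1}$, and sends $a+d_0$ to $d_1$. Embed a free completion of $(L,f)$ in $\K$ over $B$.

Since $d_1\in\cl(Ead_0)$, condition (3) of Theorem \ref{t:fork} fails for $D=\cl(Ed_0)$. So $\tp(a/Eb)$ forks over $E$.

\begin{claim}
Let $D$ be closed with $E\seq D\seq B$. If $d_0\notin D$ or $d_1\in D$, then $a\ind^\theta_DB$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $F=\ol{AD}$. If $d_0\notin D$, then $D\cap\ol{Ed_0}=E$. As $P\seq\ol{Ad_0}^{\,\times}B^\times$, Lemma \ref{l:key} gives $F^\times\cap P=A^\times D^\times$. If $d_0,d_1\in D$, then $F^\times\cap P=A^\times D^\times W$. In both cases $f$ maps $F^\times\cap P$ into $F^\times$. The group $F^\times P$ is divisible, hence pure. So Proposition \ref{p:free} gives $\cl(F)\ind_FL$, and we conclude from $F\ind_DB$.
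\end{proof}

Every $E$-indiscernible sequence in $\tp(b/E)$ extends, up to conjugacy over $E$, to an $E$-indiscernible sequence $(B_i)$ with $B_0=B$. Let $D=B_0\cap B_1$. The claim applies to $D$ or to $\sigma^{-1}(D)$. So $a\ind^\theta_DB$ or $\sigma(a)\ind^\theta_DB$. Both $a$ and $\sigma(a)$ realise $\tp(a/Eb)$. By Lemma \ref{l:seq}(1), this type is consistent along the sequence. Hence it does not divide over $E$.
\end{proof}

\section{When only one group is commutative}\label{sec:nc}

For commutative $G$ and $H$, Theorem \ref{A} follows from Theorem \ref{t:mc}, Proposition \ref{p:nomc} and Theorem \ref{t:nsop}. Theorem \ref{B} follows from Theorems \ref{t:ei}, \ref{t:fork} and \ref{t:simple}. We now reduce the remaining cases to this one.

\subsection{Commutative target}
The subgroup $[G,G]$ is closed, and each of its elements is a product of a bounded number of commutators. So if $H$ is commutative, homomorphisms $G(K)\to H(K)$ correspond to homomorphisms $(G/[G,G])(K)\to H(K)$. Corresponding maps are existentially definable from each other, and the correspondence preserves extensions. We may therefore replace $G$ by $G/[G,G]$.

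\subsection{Commutative source}
Assume that $G$ is commutative. Let $\cY$ be the family of centres of centralisers of subsets of $H$. By the Baldwin--Saxl lemma \cite[Chapter 1]{Poi01}, it is a definable family of commutative algebraic groups. For a model $(K,\theta)$, let $Y_\theta\in\cY$ be the double centraliser of $\theta(G(K))$. This group is defined over $K$, contains the image of $\theta$, and can only grow in extensions. It is $\emptyset$-definable in $(K,\theta)$, so its field of definition lies in $\dcl(\emptyset)$.

Suppose that $(K,\theta)$ is e.c. Then the image of every extension of $\theta$ lies in $Y_\theta$, as the opposite is an existential statement over $K$. So $T_{G,H}\cup\Diag(K)$ and $T_{G,Y_\theta}\cup\Diag(K)$ have the same models. This proves the NSOP$_1$ assertion of Theorem \ref{A}. It also shows that $(K,\theta)$ becomes an e.c.\ model of $T_{G,Y_\theta}$ after naming elements of $\dcl(\emptyset)$. Hence Theorem \ref{B} will follow from the criterion in Theorem \ref{A}, which we now prove.

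Assume that $p=0$, that $H$ is infinite and that $G^0$ is not semiabelian. The group $H$ has an infinite connected commutative subgroup, so there is an e.c.\ model in which $\theta$ is nontrivial on $G^0$. In this model $Y_\theta$ is infinite. By Proposition \ref{p:nomc}, the model has an elementary extension which is not e.c. So there is no companion.

If $p=0$ and $H$ is finite, the argument of Theorem \ref{t:mc} applies unchanged. It remains to treat the case where $G_\dv$ is semiabelian. For $Y\in\cY$, the group $mY$ is divisible if and only if it is connected and, when $p>0$, $p$-divisible. This condition is definable in the parameter of $Y$. By compactness, a single $m$ works for all $Y\in\cY$. So Lemma \ref{l:finite} makes the axioms of Theorem \ref{t:mc} uniform in $Y$, and the following condition is first-order:
\begin{itemize}
\item[$(*)$] for every $Y\in\cY$ defined over $K$ and containing $\theta(G(K))$, the structure $(K,\theta)$ is an e.c.\ model of $T_{G,Y}$.
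\end{itemize}
Every e.c.\ model of $T_{G,H}$ satisfies $(*)$. Conversely, assume $(*)$ and let $(L,\theta')$ be an extension of $(K,\theta)$. It is enough to show that the image of $\theta'$ lies in $Y_\theta$.

If not, then $\theta'(a)\notin Y_\theta$ for some $a\in G^0(L)$, since $G(L)=G(K)+G^0(L)$. Let $\phi$ be the formula given by Lemma \ref{l:finite} for the single set $G^0$. Then $\theta'(a)\in\phi(Y_{\theta'})\setminus Y_\theta$. As $K\preceq L$ in the language of rings, there are $Y\in\cY$ over $K$ containing $Y_\theta$ and a $K$-point $b\in\phi(Y)\setminus Y_\theta$. By the choice of $\phi$, the set $G^0\times\{b\}$ is admissible for $T_{G,Y}$. By $(*)$, $b$ lies in the image of $\theta$, a contradiction. This completes the proofs of Theorems \ref{A} and \ref{B}.

\section{Definable endomorphisms in ACFH}

Let $(K,\theta)\preceq(\K,\theta)$ be models of ACFH, where $k$ is the prime field. We use multiplicative notation. For $P=\sum m_iX^i\in\Z[X]$, let $P(\theta)(x)=\prod\theta^i(x)^{m_i}$, where $\theta^i$ is the $i$-th iterate.

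Let $R=P/n\in R_\alpha$. The condition $P(\alpha)\in n\Lambda$ says that $P(\theta)$ kills the $n$-th roots of unity. So the rule
\[R(\theta)(y^n)=P(\theta)(y)\]
defines an endomorphism of $K^\times$, by an existential formula without parameters. The endomorphism ring of a divisible group is torsion-free. Hence $R(\theta)$ is the only endomorphism whose pointwise $n$-th power is $P(\theta)$, and $R\mapsto R(\theta)$ is a ring homomorphism. If $\ell\neq p$ is prime and $r\in\Z$ is congruent to $\alpha$ modulo $\ell$, then $(X-r)/\ell\in R_\alpha\setminus\Z[X]$.

\subsection{The ring of definable endomorphisms}
Call $a\in\K$ \emph{free} over a closed set $E$ if the elements $a_i=\theta^i(a)$, for $i\geq0$, are algebraically independent over $E$. Free elements exist over every closed set, by Fact \ref{f:pi}. So $R\mapsto R(\theta)$ is injective.

The proof of the next lemma is the familiar stabiliser argument, often called Ziegler's lemma \cite{Zie06}.

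\begin{lemma}\label{l:stab}
Let $A\ind_KB$ be closed sets containing $K$, and let $a\in A$ and $b\in B$ be free over $K$. Put $c_i=a_ib_i$ and $C=\ol{K(c_i)_{i\geq0}}$. Then $C^\times\cap A^\times B^\times$ is the group $Q$ of elements having a positive power in $K^\times\langle c_i\mid i\geq0\rangle$.
\end{lemma}

\begin{proof}
The group $A^\times B^\times$ is divisible and contains the roots of unity, so it contains $Q$. Clearly $Q\seq C^\times$.

Conversely, let $w=uv$ with $w\in C^\times$, $u\in A^\times$ and $v\in B^\times$. Choose $m$ such that $w\in\ol{Kc_0\dots c_m}$. Let $X,Y,Z\seq\G_m^{m+2}$ be the loci over $K$ of
\[x=(a_0,\dots,a_m,u),\qquad y=(b_0,\dots,b_m,v),\qquad xy=(c_0,\dots,c_m,w).\]
Both $x$ and $xy$ are independent from $B$ over $K$, so $Xy=Z$. This is a closed condition on $y$ over $K$, so $Xy'=Z$ for all $y'\in Y$. Hence $Yy^{-1}$ stabilises $Z$. As $\dim Y\geq m+1=\dim Z$, the variety $Z$ is a coset of a proper subtorus. So $c_0,\dots,c_m,w$ are multiplicatively dependent over $K^\times$. The $c_i$ are algebraically independent over $K$, so $w\in Q$.
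\end{proof}

\begin{theorem}\label{t:end}
Every $K$-definable endomorphism $\phi$ of $K^\times$ is $R(\theta)$ for some $R\in R_\alpha$.
\end{theorem}

\begin{proof}
The group $V=\K^\times/K^\times$ is a $\Q$-vector space, and $\theta$ makes it a $\Q[X]$-module. Write $[x]$ for the class of $x$ in $V$.

\begin{claim}
If $a$ and $b$ are free over $K$, then there is $R\in\Q[X]$ with $[\phi(a)]=R[a]$ and $[\phi(b)]=R[b]$.
\end{claim}

\begin{proof}[Proof of the claim]
The statement depends only on $\tp(a/K)$ and $\tp(b/K)$. So we may assume that $A=\cl(Ka)$ and $B=\cl(Kb)$ are independent over $K$. Let $C$ and $Q$ be as in Lemma \ref{l:stab}. Since $\theta(Q)\seq Q$, the map $\theta{\upharpoonright}Q$ extends to an endomorphism of $C^\times$. By the lemma, this endomorphism glues with $\theta{\upharpoonright}A^\times B^\times$. Extend the result to $\ol{AB}$, and embed the model so obtained in $\K$ over $K$. The types of $a$ and $b$ over $K$ are unchanged, and now $C$ is closed.

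Hence $\phi(ab)\in\dcl(Kc_0)\seq C$. Also $\phi(ab)=\phi(a)\phi(b)\in A^\times B^\times$. So $\phi(ab)\in Q$, that is, $[\phi(ab)]=R[ab]$ for some $R\in\Q[X]$. Then
\[[\phi(a)]-R[a]=R[b]-[\phi(b)]\in(A^\times/K^\times)\cap(B^\times/K^\times)=0.\qedhere\]
\end{proof}

A free element determines $R$, so the same $R=P/n$ works for all elements free over $K$. Given $x\in\K^\times$, take $a$ free over $\cl(Kx)$. Both $a$ and $xa$ are free over $K$, so $[\phi(x)]=R[x]$. Thus the definable homomorphism
\[x\mapsto\phi(x)^nP(\theta)(x)^{-1}\]
maps $\K^\times$ into $K^\times$. Its image is definable and small, hence finite. It is also divisible, hence trivial. Restricting to the roots of unity gives $P(\alpha)\in n\Lambda$. So $R\in R_\alpha$ and $\phi=R(\theta)$.
\end{proof}

\subsection{Nonconstant endomorphisms are generic}
The following proposition completes the proof of Theorem \ref{C}. We extend the argument used for iterates in \cite[Section 5.3]{dE25}.

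\begin{proposition}
If $R\in R_\alpha$ is nonconstant, then $(K,R(\theta))$ is a model of ACFH.
\end{proposition}

\begin{proof}
Write $R=P/n$, where $P=\sum_{i\leq d}m_iX^i$ has degree $d\geq1$. Let $(L,\zeta)$ be a model of $T$ extending $(K,R(\theta))$. Write $L^\times=K^\times\times W$, where $W$ is a $\Q$-vector space. Take copies $L_0=L,L_1,\dots,L_{d-1}$ of $L$ which are algebraically independent over $K$. Let $W_i\seq L_i$ be the copy of $W$, and $w_i$ the copy of $w\in W$. The product $K^\times W_0\cdots W_{d-1}$ is direct.

Extend $\theta$ to this product by
\[\theta(w_i)=w_{i+1}\quad(i<d-1),\qquad\theta(w_{d-1}^{m_d})=\zeta(w^n)\prod_{i<d}w_i^{-m_i}.\]
The second rule defines a homomorphism on $W_{d-1}$ because $W$ is uniquely divisible. Extend $\theta$ further to $F=\ol{L_0\cdots L_{d-1}}$. The roots of unity lie in $K$, so $R(\theta)$ is defined on $F$. By construction $P(\theta)(w)=\zeta(w^n)$ for all $w\in W$. Hence $(F,R(\theta))$ extends $(L,\zeta)$.

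An existential sentence over $K$ which holds in $(L,\zeta)$ therefore holds in $(F,R(\theta))$. It translates into an existential sentence about $(F,\theta)$. Since $(K,\theta)$ is e.c., the original sentence holds in $(K,R(\theta))$.
\end{proof}

\end{document}
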